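\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\sort}{sort}

\title{The rearrangement inequality and rational $q,t$-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E. Gorsky and M. Mazin proved that their map $G_m$ on Young diagrams below the diagonal of an $m\times n$ rectangle is bijective for $m=kn\pm1$, and H. Thomas and N. Williams extended this to all coprime $m$ and $n$. We show that the general statement follows in a few lines from the equality case of the rearrangement inequality. We also give short proofs of the other parts of the Gorsky--Mazin theorem. The result is a self-contained proof of the weak symmetry $c_{m,n}(q,1)=c_{m,n}(1,q)$ for every coprime pair.
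\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $m$ and $n$ are positive integers without a common factor, and $\delta=\frac{(m-1)(n-1)}{2}$.

\begin{definition}
We draw Young diagrams in the southwest corner of the rectangle $[0,m]\times[0,n]$, and write $Y_{m,n}$ for the set of those that lie below the diagonal from $(0,n)$ to $(m,0)$. The largest of them has $\delta$ boxes. The \emph{boundary} of a diagram is the path of south and east steps from $(0,n)$ to $(m,0)$ that separates it from the rest of the rectangle.
\end{definition}

\begin{definition}(\cite{LW},\cite{GM1})
For a box $c$ of $D\in Y_{m,n}$, let $\arm(c)$ and $\leg(c)$ count the boxes of $D$ above $c$ in its column and to the right of $c$ in its row, respectively. Thus arms are parallel to the side of length $n$. Put
$$
h_+(D)=\sharp\left\{c\in D:\ \frac{\arm(c)}{\leg(c)+1}\le\frac nm<\frac{\arm(c)+1}{\leg(c)}\right\},
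$$
$$
c_{m,n}(q,t)=\sum_{D\in Y_{m,n}}q^{\delta-|D|}\,t^{h_+(D)}.
$$
\end{definition}

To compare the two statistics in this sum, E. Gorsky and M. Mazin (\cite{GM1},\cite{GM2}) constructed maps $G_m:Y_{m,n}\to Y_{m,n}$ and $G_n:Y_{m,n}\to Y_{n,m}$, which we recall in Section \ref{sec:maps}. Our goal is a short proof of the following statement.

\begin{theorem}\label{main}
For all coprime $m$ and $n$:
\begin{enumerate}
\item Both $G_m(D)$ and $G_n(D)$ have $\delta-h_+(D)$ boxes.
\item The set $Y_{m,n}$ carries an involution $D\mapsto\widehat D$ for which $G_m(D)=G_n(\widehat D)^T$.
\item For $m=n+1$ the maps $G_m$ and $G_n$ are equal.
\item The map $G_m$ is a bijection.
\item For $m=kn+1$ it is the bijection of J. Haglund and N. Loehr.
\end{enumerate}
\end{theorem}

With part (4) restricted to $m=kn\pm1$, this is the main theorem of \cite{GM2}. Part (4) is the difficult one. In \cite{GM2} it is proved by recursively reconstructing a bounce tree, separately for the two signs. A. Garsia and G. Xin (\cite{GXfuss}) later found a linear-time inverse in these cases.

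D. Armstrong, N. Loehr and G. Warrington (\cite{ALW}) identified $G_m$ with a sweep map, and H. Thomas and N. Williams (\cite{TW}) proved that all sweep maps are bijective. Part (4) in the above generality is therefore their theorem. Their proof, like its simplification for coprime pairs by Garsia and Xin (\cite{GXinv}), constructs a preimage by an algorithm and shows that the algorithm terminates with the right answer.

The work closest to ours is that of J. McCammond, H. Thomas and N. Williams (\cite{MTW}), who treat the more general case of parking functions. They let a word act on a cone by a sequence of translations and sortings, and observe that this action does not increase Euclidean distances. They deduce that its fixed set is convex, bound the dimension of that set by a local analysis of residues, and obtain a fixed point from Brouwer's theorem.

The idea of using Euclidean distance in this problem thus comes from \cite{MTW}. Our observation is that one can move all $m+n$ vertices of the boundary at once, and that the equality case of a single rearrangement inequality then gives injectivity. No algorithm and no analysis of a fixed set is needed. The argument consists of Lemma \ref{rearr} and Theorem \ref{bij}, and uses only the standard description of $G_m$ proved in Sections \ref{sec:gens} and \ref{sec:maps}.

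Parts (2), (3) and (5) all follow from one counting formula, Lemma \ref{count}. For part (1), which goes back to \cite{LW} and \cite{GM1}, we include a condensed form of the induction of Garsia and Xin (\cite{GXdinv}). The proof of Theorem \ref{main} does not rely on any of the cited results.

\begin{corollary}\label{weak}
One has $c_{m,n}(q,1)=c_{m,n}(1,q)$ for all coprime $m$ and $n$.
\end{corollary}

It is known (\cite{P},\cite{GM1}) that the Jacobi factor of the singularity $x^m=y^n$ is paved by affine cells, one of dimension $\delta-h_+(D)$ for each $D\in Y_{m,n}$. As in \cite{GM2}, this gives a geometric consequence.

\begin{corollary}\label{poincare}
The Jacobi factor of $x^m=y^n$ has Poincar\'e polynomial $\sum_{D\in Y_{m,n}}t^{2|D|}$.
\end{corollary}

\section{Semimodules and Young diagrams}

The constructions in this section come from \cite{GM1} and \cite{GM2}. Their description through ranks and skeletons follows \cite{ALW} and \cite{GMV}.

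\subsection{Generators and cogenerators}\label{sec:gens}

\begin{definition}
A \emph{semimodule} is a set $\Delta\subset\Z$ with minimum $0$ that is closed under adding $m$ and $n$. Let $p$ be a positive element of the semigroup $\Gamma=m\Z_{\ge0}+n\Z_{\ge0}$. In each residue class modulo $p$, the least element of $\Delta$ is called a \emph{$p$-generator}, and the greatest integer outside $\Delta$ is called a \emph{$p$-cogenerator}.
\end{definition}

\begin{lemma}\label{count}
For every integer $x$ one has
\begin{align*}
\sharp\{\text{$p$-generators}\le x\}&=\sharp\big((x-p,x]\cap\Delta\big),\\
\sharp\{\text{$p$-cogenerators}\ge x\}&=\sharp\big([x,x+p)\setminus\Delta\big),
\end{align*}
where the intervals consist of integers.
\end{lemma}

\begin{proof}
Each residue class meets $(x-p,x]$ in one point, which lies in $\Delta$ exactly when the generator of the class is at most $x$. It also meets $[x,x+p)$ in one point, which lies outside $\Delta$ exactly when the cogenerator is at least $x$.
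\end{proof}

Give the box with northeast corner $(x,y)$ the label $mn-nx-my$, for $1\le x\le m$ and $1\le y\le n$. The number $n(m-x)$ is the least element of $\Gamma$ in its class modulo $m$, and the labels in column $x$ descend from it in steps of $m$. Hence the boxes below the diagonal carry the elements of $\Z_{\ge0}\setminus\Gamma$, once each. Moving one box west or south adds $n$ or $m$ to the label, and a move of this kind out of the rectangle produces an element of $\Gamma$. Therefore
$$
D\ \longmapsto\ \Delta=\Gamma\cup\{\text{labels of the boxes of }D\}
$$
is a bijection from $Y_{m,n}$ to the set of semimodules. From now on $D$ and $\Delta$ correspond to each other in this way.

\begin{definition}
Let $A$ be the set of $m$-generators of $\Delta$, and $B$ the set of its $n$-cogenerators. Their disjoint union $S=A\sqcup B$ is the \emph{skeleton} of $\Delta$. Put
$$
\sigma(a)=a-n\quad(a\in A),\qquad\qquad \sigma(b)=b+m\quad(b\in B).
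$$
The \emph{rank} of a lattice point $(x,y)$ is $mn-n(x+1)-my$. The rank of a step is the rank of its starting point.
\end{definition}

\begin{lemma}\label{cycle}
The east steps of the boundary of $D$ have the elements of $A$ as their ranks, and the south steps have the elements of $B$, once each. The map $\sigma$ is a permutation of $S$ with a single cycle.
\end{lemma}

\begin{proof}
If column $x$ has height $\lambda$, its east step starts at $(x-1,\lambda)$. If row $y$ has length $\mu$, its south step starts at $(\mu,y)$. The ranks of these steps are
\begin{equation}\label{ab}
a=mn-nx-m\lambda,\qquad b=mn-n(\mu+1)-my.
\end{equation}
By the construction of $\Delta$, these are the $m$-generator congruent to $-nx$ and the $n$-cogenerator congruent to $-my$.

An east step lowers the rank by $n$, a south step raises it by $m$, and both ends of the boundary have rank $-n$. So $\sigma$ takes the rank of each step to that of the next one, and the rank of the last step to that of the first.
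\end{proof}

\subsection{Maps $G_m$ and $G_n$}\label{sec:maps}

\begin{definition}
The columns of $G_m(D)$ have heights $\sharp([a,a+n)\setminus\Delta)$, where $a$ runs over the $m$-generators in increasing order. The columns of $G_n(D)$ have heights $\sharp([c,c+m)\setminus\Delta)$, where $c$ runs over the $n$-generators in increasing order.
\end{definition}

\begin{lemma}\label{sweep}
Read $S$ in increasing order, going east for each element of $A$ and south for each element of $B$. The resulting path is the boundary of $G_m(D)$, and $G_m(D)\in Y_{m,n}$.
\end{lemma}

\begin{proof}
By Lemma \ref{count}, the column of $a$ has height $\sharp\{b\in B:b>a\}$. This is the first claim.

Suppose that an initial segment $T$ of $S$ contains $u$ elements of $A$ and $v$ elements of $B$. No subset of $S$ of the same size has a smaller sum, so
$$
vm-un=\sum_{x\in T}\sigma(x)-\sum_{x\in T}x\ge0.
$$
Thus the vertex $(u,n-v)$ of the path is not above the diagonal.
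\end{proof}

In particular, the boxes of $G_m(D)$ correspond to the pairs $(a,b)\in A\times B$ with $a<b$. By Lemma \ref{count}, the row of $G_m(D)$ that belongs to $b\in B$ has length
\begin{equation}\label{row}
\sharp\big((b-m,b]\cap\Delta\big).
\end{equation}

\begin{example}
Let $(m,n)=(7,5)$, and let $D$ have columns $2,2,1,1$. Then $\Delta=\Z_{\ge0}\setminus\{1,2,3,4,6,9\}$. With the elements of $B$ underlined, the cycle $\sigma$ is
$$
(\underline{-5},\ \underline{2},\ \underline{9},\ 16,\ 11,\ \underline{6},\ 13,\ 8,\ \underline{3},\ 10,\ 5,\ 0).
$$
In increasing order the skeleton reads $\underline{-5},0,\underline{2},\underline{3},5,\underline{6},8,\underline{9},10,11,13,16$. Hence $G_7(D)$ has columns $4,2,1$.
\end{example}

\subsection{Duality}

Let $z=\max(\Z\setminus\Delta)$ and $\widehat\Delta=\{x:z-x\notin\Delta\}$. This is a semimodule, and the greatest integer outside it is again $z$. So $\Delta\mapsto\widehat\Delta$ is an involution. We write $D\mapsto\widehat D$ for the corresponding involution of $Y_{m,n}$.

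\begin{proof}[Proof of Theorem \ref{main}(2)]
The $n$-generators of $\widehat\Delta$ are the numbers $z-b$ with $b\in B$. The column of $G_n(\widehat D)$ that belongs to $z-b$ has height
$$
\sharp\big([z-b,z-b+m)\setminus\widehat\Delta\big)=\sharp\big((b-m,b]\cap\Delta\big),
$$
which is the row length (\ref{row}).
\end{proof}

\section{Bijectivity and Poincar\'e polynomials}

\subsection{Bijectivity of $G_m$}

We use the following form of the classical rearrangement inequality (\cite[Section 10.2]{HLP}).

\begin{lemma}\label{rearr}
Let $S$ and $S'$ be finite sets of real numbers of the same size. Among all bijections $f:S\to S'$, the increasing one is the only one that minimizes the cost $\sum_{x\in S}(f(x)-x)^2$.
\end{lemma}

\begin{proof}
If $x<y$ and $f(x)>f(y)$, exchanging these two values lowers the cost by $2(y-x)(f(x)-f(y))>0$.
\end{proof}

The next statement is part (4) of Theorem \ref{main}.

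\begin{theorem}\label{bij}
The map $G_m:Y_{m,n}\to Y_{m,n}$ is a bijection.
\end{theorem}

\begin{proof}
Since $Y_{m,n}$ is finite, it is enough to prove injectivity. Suppose that $G_m(D)=G_m(D')$, and mark the objects attached to $D'$ with primes. By Lemma \ref{sweep}, the increasing bijection $f:S\to S'$ takes $A$ to $A'$ and $B$ to $B'$. So $\sigma$ moves $x$ by the same amount as $\sigma'$ moves $f(x)$, that is,
\begin{equation}\label{key}
\sigma'(f(x))-\sigma(x)=f(x)-x\qquad\text{for all }x\in S.
\end{equation}
Hence the bijection $S\to S'$ given by $\sigma(x)\mapsto\sigma'(f(x))$ has the same cost as $f$. By Lemma \ref{rearr}, it is equal to $f$.

Equation (\ref{key}) now reads $f(\sigma(x))-\sigma(x)=f(x)-x$. Since $\sigma$ has a single cycle, $f$ is a translation. Both $A$ and $A'$ have minimum $0$, so $A=A'$. Therefore $\Delta=A+m\Z_{\ge0}=\Delta'$, and $D=D'$.
\end{proof}

\subsection{The area of $G_m(D)$}

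Index the columns of the rectangle by $A$ and its rows by $B$, as in Lemma \ref{cycle}. The box $c$ in column $a$ and row $b$ belongs to $D$ exactly when the step $a$ precedes the step $b$ on the boundary of $D$. In this case (\ref{ab}) gives $a-b=n(\leg(c)+1)-m\arm(c)$. Since $a\ne b$, we get
\begin{equation}\label{hplus}
h_+(D)=\sharp\{(a,b)\in A\times B:\ a\text{ precedes }b,\ \ 0<a-b<m+n\}.
\end{equation}
We also see that equality never holds in the first inequality defining $h_+$. So $h_+$ does not change if we transpose $D$ and exchange $m$ with $n$, and it suffices to prove part (1) for $G_m$. Following \cite{GXdinv}, we add one box at a time, always at the vertex of highest rank.

\begin{proof}[Proof of Theorem \ref{main}(1)]
We show that $|G_m(D)|+h_+(D)=\delta$ by descending induction on $|D|$. If $\Delta=\Z_{\ge0}$, then $A=[0,m)$ and $B=[-n,0)$. All pairs satisfy $0<a-b<m+n$, so $|G_m(D)|=0$ and $h_+(D)=|D|=\delta$.

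Otherwise $z=\max(\Z\setminus\Delta)$ is positive, $\max B=z$ and $\max A=z+m$. The set $\Delta\cup\{z\}$ is a semimodule. Passing to it adds one box to $D$, and replaces two consecutive steps of the boundary,
$$
z\xrightarrow{\ \text{south}\ }z+m\xrightarrow{\ \text{east}\ }z+m-n,
\qquad\text{by}\qquad
z\xrightarrow{\ \text{east}\ }z-n\xrightarrow{\ \text{south}\ }z+m-n.
$$
Call each of the other steps \emph{early} or \emph{late}, according to whether it comes before or after these two. Their ranks are unchanged, differ from $z$ and $z-n$, and satisfy $a<z+m$ and $b<z$. Put
\begin{align*}
u&=\sharp\{\text{early }a\in A:\ z-n<a<z\},\\
v&=\sharp\{\text{late }a\in A:\ z-n<a<z\},\\
w&=\sharp\{\text{late }b\in B:\ z-m-n<b<z-n\}.
\end{align*}
The late steps lead from the rank $z+m-n$ to the rank $-n$ without visiting the intermediate level $z-n$. They cross this level $v$ times downwards and $w$ times upwards. Hence $v=w+1$.

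The number $|G_m(D)|$ counts the pairs $a<b$. The modified east step belongs to no such pair, before or after the change. The modified south step drops from $z$ to $z-n$, so $|G_m(D)|$ decreases by $u+v$.

In (\ref{hplus}), the new pair $(z,z-n)$ contributes $1$. For an early $a$ paired with the modified south step, the condition $z<a<z+m+n$ becomes $z-n<a<z+m$, which adds $u$ pairs. For a late $b$ paired with the modified east step, the condition $z-n<b<z+m$ becomes $z-m-n<b<z$, which adds $w$ pairs. So $h_+(D)$ increases by $1+u+w=u+v$, and the sum $|G_m(D)|+h_+(D)$ is unchanged.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{weak} and \ref{poincare}]
By parts (1) and (4), the statistics $\delta-h_+(D)$ and $|D|$ have the same distribution on $Y_{m,n}$. Both corollaries follow.
\end{proof}

\subsection{The case $m=kn+1$}

Number the rows $j=0,\dots,n-1$ from the top. Row $j$ has $kj$ boxes below the diagonal. Let $\gamma_j$ be the number of them that are not in $D$.

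\begin{definition}(\cite{H},\cite{L})
Start at $(0,n)$. For $i=0,1,2,\dots$ in turn, scan $\gamma_0,\dots,\gamma_{n-1}$, going south for each entry equal to $i$ and east for each entry in $\{i-1,\dots,i-k\}$. The \emph{Haglund--Loehr map} sends $D$ to the diagram $\phi(D)$ under the resulting path.
\end{definition}

Up to a reflection of the picture, this is the map $\phi_{n,0,k}$ of \cite[Section 4.1.2]{ALW}.

\begin{proof}[Proof of Theorem \ref{main}(5) and (3)]
By (\ref{ab}), the element of $B$ that belongs to row $j$ is $b_j=n(\gamma_j-1)+j$. Say that in round $i$ the entry $\gamma_j$ is read at time $n(i-1)+j$. These times increase as the scan proceeds. The south steps are made at the times $b_j$. The east steps are made at the times $b_j+n,\dots,b_j+kn$, which are exactly the $kn$-generators of $\Delta$.

By Lemma \ref{count}, the row of $\phi(D)$ that belongs to $b\in B$ therefore has length $\sharp((b-kn,b]\cap\Delta)$. The interval in (\ref{row}) has the one additional point $b-kn$, which is outside $\Delta$ because $b$ is. Hence $\phi(D)=G_m(D)$.

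If $k=1$, the east steps are made at the $n$-generators $c$. By Lemma \ref{count} again, and since $c+n\in\Delta$, the column of $\phi(D)$ that belongs to $c$ has height
$$
\sharp\{b\in B:b>c\}=\sharp\big([c,c+n)\setminus\Delta\big)=\sharp\big([c,c+m)\setminus\Delta\big).
$$
Hence $\phi(D)=G_n(D)$ as well.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Reconstruction of a semimodule}

The proofs in \cite{GM2}, \cite{TW} and \cite{GXinv} also compute the inverse map. Theorem \ref{main} does not require this, but a procedure is easily extracted from it. The one below is a variant of the rank-raising algorithms of \cite{TW} and \cite{GXinv}.

Given $E\in Y_{m,n}$, define $s\in\Z^{m+n}$ by $s_i=m$ if the $i$-th step of its boundary goes south, and $s_i=-n$ if it goes east. We write $\sort$ for the weakly increasing rearrangement of a vector. Maxima and inequalities of vectors are taken coordinatewise.

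\begin{theorem}
Start from $r=0$ and repeatedly replace $r$ by $\max(r,\sort(r+s))$. The process stabilizes, and for the final vector $r$ the numbers $r_i-n$ with $s_i=-n$ are the $m$-generators of the semimodule of $G_m^{-1}(E)$.
\end{theorem}

\begin{proof}
Let $S$ be the skeleton attached to $G_m^{-1}(E)$, and let $r^*$ list $S+n$ in increasing order. Then $r_1^*=0$, and $\sort(r^*+s)=r^*$ by Lemmas \ref{cycle} and \ref{sweep}. Sorting preserves inequalities between vectors, so $0\le r\le r^*$ at every stage. No coordinate ever decreases, so the process stabilizes.

The final vector satisfies $0=r_1\le\dots\le r_{m+n}$ and $\sort(r+s)\le r$. The two sides of the last inequality have the same sum, so they are equal. Thus $r_{\pi(i)}=r_i+s_i$ for some permutation $\pi$. The $s_i$ add up to zero along each cycle of $\pi$, so by coprimality there is only one cycle.

Now take the steps of $E$ in the order $1,\pi(1),\pi^2(1),\dots$. Their ranks on the new path are $r_i-n\ge-n$, so this path bounds a diagram $D\in Y_{m,n}$. These ranks are distinct by Lemma \ref{cycle}, and they increase with $i$. Lemma \ref{sweep} gives $G_m(D)=E$, and Lemma \ref{cycle} identifies the $m$-generators.
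\end{proof}

\begin{thebibliography}{99}

\bibitem{ALW} D. Armstrong, N. Loehr, G. Warrington. Sweep maps: a continuous family of sorting algorithms. Adv. Math. {\bf 284} (2015), 159--185. arXiv:1406.1196.

\bibitem{GXdinv} A. Garsia, G. Xin. Dinv and area. Electron. J. Combin. {\bf 24} (2017), no. 1, P1.64.

\bibitem{GXinv} A. Garsia, G. Xin. Inverting the rational sweep map. arXiv:1602.02346.

\bibitem{GXfuss} A. Garsia, G. Xin. On the sweep map for Fuss rational Dyck paths. arXiv:1807.07458.

\bibitem{GM1} E. Gorsky, M. Mazin. Compactified Jacobians and $q,t$-Catalan numbers, I. J. Combin. Theory Ser. A {\bf 120} (2013), 49--63.

\bibitem{GM2} E. Gorsky, M. Mazin. Compactified Jacobians and $q,t$-Catalan numbers, II. J. Algebraic Combin. {\bf 39} (2014), 153--186.

\bibitem{GMV} E. Gorsky, M. Mazin, M. Vazirani. Rational Dyck paths in the non relatively prime case. arXiv:1703.02668.

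\bibitem{H} J. Haglund. The $q,t$-Catalan numbers and the space of diagonal harmonics. University Lecture Series 41, American Mathematical Society, 2008.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya. Inequalities. Second edition, Cambridge University Press, 1952.

\bibitem{L} N. Loehr. Conjectured statistics for the higher $q,t$-Catalan sequences. Electron. J. Combin. {\bf 12} (2005), R9.

\bibitem{LW} N. Loehr, G. Warrington. A continuous family of partition statistics equidistributed with length. J. Combin. Theory Ser. A {\bf 116} (2009), 379--403.

\bibitem{MTW} J. McCammond, H. Thomas, N. Williams. Fixed points of parking functions. arXiv:1901.02906.

\bibitem{P} J. Piontkowski. Topology of the compactified Jacobians of singular curves. Math. Z. {\bf 255} (2007), 195--226.

\bibitem{TW} H. Thomas, N. Williams. Sweeping up zeta. Selecta Math. (N.S.) {\bf 24} (2018), 2003--2034. arXiv:1512.01483.

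\end{thebibliography}

\end{document}
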